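# Kolmogorov equations for degenerate stochastic Volterra processes with square-integrable kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the backward Kolmogorov equation of a stochastic Volterra equation with multiplicative noise has a unique twice differentiable solution for every square-integrable convolution kernel, and for a general class of non-convolution kernels. The kernel need only be measurable, the test function may be path-dependent, and the noise may degenerate. We require two derivatives of the diffusion matrix $\sigma\sigma^\top$ and none of $\sigma$. In particular, the condition $q>4$ of Gasteratos and Pannier, which is $H>1/4$ for power-law kernels, becomes $q=2$. When the observed quantity is non-degenerate, Hölder continuous test functions are also allowed. Examples show that neither the integrability of the kernel nor the smoothness of the coefficients can be lowered in general.

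## 1. Introduction

This paper concerns conditional expectations of solutions to the stochastic Volterra equation (SVE)
$$X_s=\omega(s)+\int_t^sK(s,r)\,dZ_r,\qquad dZ_r=b(r,X_r)\,dr+\sigma(r,X_r)\,dW_r.\tag{1.1}$$
Gasteratos and Pannier [GP25, Theorem 5.1] characterise them by a backward Kolmogorov equation on a weighted Sobolev space $\mathcal H_1$ of forward curves. Their kernel is of convolution type and differentiable away from the origin. Their $b$, $\sigma$ and test function are bounded, with Hölder continuous second derivatives. Unless $\sigma$ is constant, they need $t\mapsto|K(t+\cdot)|_{\mathcal H_1}$ to lie in $L^q$ for some $q>4$. For $K(t)=t^{H-1/2}$ this means $H>1/4$.

Four extensions are left open in [GP25, Section 1.4]: the range $H\le1/4$, non-convolution kernels, path-dependent test functions and non-smooth test functions. We obtain the first three, and the fourth for Hölder functions of a non-degenerate observation.

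### 1.1 Goals and obstacles

For $K\equiv I$, Oleinik's estimate bounds the second derivative of the value function through two derivatives of $b$, of $a=\sigma\sigma^\top$ and of the test function, without ellipticity. Our goal is to solve the Volterra equation under the same assumptions, with no regularity of the kernel. There are three obstacles.

**A)** Shifting does not smooth a measurable kernel. Moreover, the second tangent process may fail to exist, either because $K\notin L^4$ or because $a$ has no differentiable square root.

**B)** The equation of [GP25] contains a derivative along $\partial_xy$, a direction that need not be square integrable near the origin.

**C)** The noise is finite-dimensional, so integration by parts cannot in general cancel a perturbation of the whole curve.

### 1.2 Contributions

We adjoin to (1.1) an observation $Y_s=\xi+\int_t^sG(r)\,dZ_r$ with values in a Hilbert space $E$. For example, $G(r)=K(T,r)$ and $\xi=\omega(T)$ give $Y_T=X_T$. The state is $\theta=(\omega,\xi)\in\mathcal X=L^2_\rho\times E$, for a weight $\rho$ built from the kernels. The direction $k(r)=(K(\cdot,r),G(r))$ then belongs to the state space.

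**Theorem A** (see Theorem 5.1). *Let $K$ satisfy Assumption 2.1, which for convolution kernels says $K\in L^2(0,T)$. Let $b$ and $a\ge0$ be of class $C^2$, with $Db$, $D^2b$, $D^2a$ bounded. Let $\Phi$ have two continuous Gateaux derivatives of polynomial growth. Then $U(t,\theta)=\mathbb E\,\Phi(X,Y_T)$ has the same regularity on $\mathcal X$, and it is the unique solution, in time-integrated form, of*
$$\partial_tU+DU(k(t))\cdot b(t,\omega(t))+\tfrac12D^2U(k(t),k(t)):a(t,\omega(t))=0,\qquad U(T,\cdot)=\Phi.$$

The proof uses only a first tangent process. If $\Theta$ is the lifted solution and $\zeta$ its tangent, then $\Theta+\varepsilon\zeta$ has the correct drift and covariance up to errors of order $\varepsilon^2$. Itô's formula for $U$ along this process expresses $D^2U$ through $D^2U(k,k)$. The identity is quadratic in $\zeta$, so square integrability of the kernel suffices to close it.

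**Theorem B** (see Theorem 6.2). *The backward equation of [GP25] on $\mathcal H_1$ is well posed, pointwise, with $q=2$ and the coefficients of Theorem A. This covers every $H\in(0,1/2)$.*

**Theorem C** (see Theorem 7.1). *If $a$ and $b$ are also bounded and $Y$ is finite-dimensional and non-degenerate, the equation of Theorem A is well posed on $[0,T)$ for every Hölder continuous function of $Y_T$.*

### 1.3 Relevant literature

The lift in the maturity variable and the associated path-dependent equation are due to Viens and Zhang [VZ19]. Solutions were constructed for regular kernels in [WYZ22], for Gaussian Volterra models in [VZ19, BJP23], and for additive noise in [BF23]. The closest work is [GP25]. Huber [Hub24] obtains a backward equation for completely monotone kernels, also through tangent processes. Pannier [Pan26] proves integration by parts formulae for SVEs, and leaves open the kernel direction under multiplicative noise.

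For Oleinik's estimate see [Ole66] and [SV79, Section 3.2]. Several of our devices have classical models. Approximate solutions of the form $\Theta+\varepsilon\zeta$ are related to Krylov's quasiderivatives [Kry04]. Second variations are eliminated by duality in [Pen90], and singular derivatives for SPDEs are handled by Malliavin duality in [BD18]. The steering in Section 7 is of Bismut–Elworthy–Li type [EL94].

### 1.4 Perspectives

We assume $a\ge0$ on the whole space, which excludes the rough Heston model. Example 8.3 shows that Theorem A is false if $a\ge0$ holds only on an invariant half-space, so that case needs a different statement. We do not treat discontinuous test functions.

### 1.5 Examples and applications

- **Convolution kernels.** The kernel may be $t^{-1/2}/\log(e+1/t)$, which lies in no $L^q$ with $q>2$. It may also be unbounded on every interval.
- **Non-convolution kernels.** Assumption 2.1 holds whenever $s\mapsto\int_0^sK(s,r)\,dW_r$ is mean-square continuous. This includes the Molchan–Golosov kernels.
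- **Path-dependent payoffs.** For a finite measure $\mu$ and bounded $\omega$, take $E=L^2(\mu)$, $G(r)=K(\cdot,r)$ and $\xi=\omega$. Then $Y_T$ is the path of $X$. This covers $\phi(X_{T_1},\dots,X_{T_n},\int_0^Tg(X_s)ds)$ with $\phi,g\in C^2_b$.
- **Matrices without a differentiable root.** Choi [Cho75] gives a homogeneous quadratic $a\ge0$ on $\mathbb R^3$ such that $v^\top a(x)v$ is not a sum of squares of bilinear forms. No factor $\sigma$ of this $a$, of any size, is differentiable at $0$.
- **Calls and puts.** Theorem C applies to calls and puts on a non-degenerate component of $X_T$.

### 1.6 Outline

Section 2 gives the assumptions. Section 3 constructs the lift and its approximations, and Section 4 proves the Itô formulae. Theorems A, B and C are proved in Sections 5, 6 and 7. Section 8 contains the counterexamples.

## 2. Notation, function spaces and assumptions

Fix $T>0$, $d\ge1$ and separable Hilbert spaces $V$ and $E$. The process $X$ takes values in $V$, and $Z$ in $\mathbb R^d$. We write $|\cdot|$ for Hilbert and Hilbert–Schmidt norms, $\|\cdot\|$ for operator norms and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We set $A:B=\operatorname{Tr}(A^\top B)$.

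**Assumption 2.1.** The map $K:[0,T]^2\to\mathscr L(\mathbb R^d;V)$ is Borel, $K(s,r)=0$ for $s\le r$, and
$$\sup_s\int_0^s|K(s,r)|^2dr<\infty,\qquad\lim_{\delta\to0}\sup_s\int_{(s-\delta)^+}^s|K(s,r)|^2dr=0.$$
Moreover, $G\in L^2([0,T];\mathscr L(\mathbb R^d;E))$.

Conditions of this type underlie the Lipschitz theory of (1.1), see [Zha10].

**Assumption 2.2.** The maps $b:[0,T]\times V\to\mathbb R^d$ and $a:[0,T]\times V\to\mathbb R^{d\times d}$ are Borel and twice continuously Fréchet differentiable in $x$. The matrix $a$ is symmetric and nonnegative, and for some $L$,
$$|b(r,0)|+|a(r,0)|+\|Db(r,x)\|+\|D^2b(r,x)\|+\|D^2a(r,x)\|\le L.$$

Both assumptions are in force in Sections 3–7. The next two lemmas are proved in the appendix. The second is classical [Fre68, PS68].

**Lemma 2.3.** *Let $\eta\in(0,1]$ and $f\in L^1(0,T)$ with $f\ge1+\eta^{-2}|G|^2$. There is $\rho\in L^1(0,T)$ with $\rho\ge f$ and*
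$$\rho(r)=f(r)+\eta^{-2}\int_r^T|K(s,r)|^2\rho(s)\,ds\quad\text{a.e.}\tag{2.1}$$

We call $\rho$ an *$\eta$-weight*. For $n\in\mathbb N\cup\{\infty\}$ put $a_n=a+I/n$ and $\sigma_n=a_n^{1/2}$.

**Lemma 2.4.** *Each $\sigma_n(r,\cdot)$ is $d\sqrt L$-Lipschitz, and $|\sigma_n-\sigma_\infty|\le\sqrt{d/n}$. For $n<\infty$, $\sigma_n$ is $C^2$ in $x$ and $D^2\sigma_n$ is bounded.*

Given an $\eta$-weight, let $|\cdot|_\rho$ be the norm of $L^2_\rho=L^2(\rho(r)dr)$ and set
$$\mathcal X=L^2_\rho([0,T];V)\times E,\qquad\langle\theta\rangle=|1|_\rho+|\theta|.$$
Elements are written $\theta=(\theta^1,\theta^2)=(\omega,\xi)$. By (2.1), the operator $k(r)=(K(\cdot,r),G(r))\in\mathscr L(\mathbb R^d;\mathcal X)$ satisfies
$$|k(r)|^2\le\eta^2\rho(r),\qquad|k(r)|\le\eta\rho(r)\quad\text{a.e.}\tag{2.2}$$

**Definition 2.5.** For a separable Hilbert space $\mathbb H$, let $\mathcal G^{0,2}(\mathbb H)$ be the set of continuous $F:[0,T]\times\mathbb H\to\mathbb R$ whose Gateaux derivatives $DF(t,\theta)(h)$ and $D^2F(t,\theta)(h,h')$ exist and are jointly continuous in all arguments. The subclass $\mathcal G^{0,2}_p$ consists of those $F$ for which $\|DF\|+\|D^2F\|$ is bounded by a multiple of $(1+|\theta|)^p$. Its time-independent members form $\mathcal G^2_p$.

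By Banach–Steinhaus, $\|DF\|$ and $\|D^2F\|$ are bounded on compact sets for every $F\in\mathcal G^{0,2}$. On $\mathcal X$ we put $[F]_i=\sup_{t,\theta}\langle\theta\rangle^{-p}\|D^iF(t,\theta)\|$ and
$$\nabla_kF(r,\theta)=\big(DF(r,\theta)(k(r)e_i)\big)_i,\qquad\nabla_k^2F(r,\theta)=\big(D^2F(r,\theta)(k(r)e_i,k(r)e_l)\big)_{i,l}.$$
Since $\rho\ge1$, every function in $\mathcal G^2_p(L^2([0,T];V)\times E)$ restricts to a function in $\mathcal G^2_p(\mathcal X)$.

**Constants.** Fix $p\ge0$ and put $\bar p=2p+4$. In Sections 3–5, $C$ depends only on $(T,L,d,p)$, and in particular not on $\eta$, $\rho$ or $n$. We take $\eta\le\eta_0(T,L,d,p)$, so small that the finitely many terms with a factor $C\eta$ can be absorbed. Constants hidden in $\lesssim$ may depend on all fixed data.

## 3. Well-posedness and properties of the lift

**Definition 3.1.** A *lifted Itô process* started from $(t,\theta)$ is a process
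$$\Theta_s=\theta+\int_t^{s\vee t}k(r)(\beta_r\,dr+\Sigma_r\,dW_r).$$
Here $W$ is a finite-dimensional Brownian motion on some filtered space, $\beta$ and $\Sigma$ are progressive, and $\int_t^T(|k||\beta|+|k|^2|\Sigma|^2)dr<\infty$ a.s. Its *trace* is $X=\Theta^1_T$. It is a *solution* if $\beta_r=b(r,X_r)$ and $\Sigma_r\Sigma_r^\top=a(r,X_r)$ a.e.

Since $K(\cdot,r)$ vanishes on $[0,r]$, almost surely
$$\Theta^1_s=X\quad\text{a.e. on }[0,s],\text{ for every }s.\tag{3.1}$$
Hence $X$ has a progressive version, given by limits of left averages. By the stochastic Fubini theorem, traces of solutions are the weak solutions of (1.1) with paths in $L^2_\rho$, the equation being understood for a.e. $s$. In that case $\Theta^2=Y$.

The Cauchy–Schwarz and Burkholder–Davis–Gundy inequalities and (2.2) give
$$\Big\|\sup_s|\Theta_s-\theta|\Big\|_{\bar p}\le C\eta\,\big\||\beta|_\rho+|\Sigma|_\rho\big\|_{\bar p}.\tag{3.2}$$

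For $n<\infty$, split $(0,T]$ into $n$ intervals $I_i=(\tau_i,\tau_{i+1}]$ of equal $\rho$-mass. Let $P_n\omega$ be zero on $I_0$, and equal on $I_i$ to the $\rho$-mean of $\omega$ over $I_{i-1}$. Put $P_\infty=I$ and $P_n\theta=P_n\theta^1$. By Jensen's inequality, $P_n$ is a contraction of $L^2_\rho$. Since $\rho\ge1$, the mesh tends to zero. Thus $P_n\omega\to\omega$ for continuous $\omega$, and hence for all $\omega$.

For $n\le\infty$ consider
$$\Theta_s=\theta+\int_t^{s\vee t}k(r)\big(b(r,x_r)\,dr+\sigma_n(r,x_r)\,dW_r\big),\qquad x=P_n\Theta_T.\tag{3.3}$$
An *approach sequence* for $(t,\theta)$ is a sequence $(n_j,t_j,\theta_j)\to(\infty,t,\theta)$ with every $n_j$ finite.

**Lemma 3.2.**

1. *Equation (3.3) has a unique solution $\Theta^{n,t,\theta}$ in $L^{\bar p}(\Omega;C([0,T];\mathcal X))$. It is Lipschitz in $\theta$, and $\|\sup_s\langle\Theta_s\rangle\|_{\bar p}\le2\langle\theta\rangle$.*
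2. *The same moment bound holds for every solution in the sense of Definition 3.1.*
3. *Along an approach sequence, $\Theta^{n_j,t_j,\theta_j}\to\Theta^{\infty,t,\theta}$ in $L^{\bar p}(\Omega;C([0,T];\mathcal X))$.*

*Proof.* (1) By (3.2) and Lemma 2.4, the map $x\mapsto P_n\Theta_T$ is a $\frac12$-contraction on the progressive elements of $L^{\bar p}(\Omega;L^2_\rho)$. Linear growth gives $\|\sup\langle\Theta\rangle\|_{\bar p}\le\langle\theta\rangle+C\eta\|\langle\Theta_T\rangle\|_{\bar p}$.

(2) Stop at the first time $\tau$ at which $|\Theta|\ge R$. By (3.1), $|X1_{[0,\tau]}|_\rho\le|\Theta_\tau|$, so the same argument applies. Let $R\to\infty$.

(3) Let $X^j$ and $X$ be the traces. The coefficients of the two equations differ by at most
$$C\big(|P_{n_j}(X^j-X)|+|P_{n_j}X-X|+n_j^{-1/2}+(1+|X|)1_{[t\wedge t_j,t\vee t_j]}\big).$$
In (3.2), the first term is absorbed and the others tend to zero. ∎

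## 4. Itô formulae

**Lemma 4.1.** *Let $F\in\mathcal G^{0,2}(\mathbb H)$, and let $d\Theta=\mathsf b\,dr+\sum_l\mathsf c^l\,dW^l$ be an Itô process in $\mathbb H$. Along partitions $(s_i)$ of $[t,s]$ with vanishing mesh,*
$$\sum_i\big[F(s_i,\Theta_{s_{i+1}})-F(s_i,\Theta_{s_i})\big]\to\int_t^sDF(r,\Theta_r)(d\Theta_r)+\frac12\sum_l\int_t^sD^2F(r,\Theta_r)(\mathsf c^l_r,\mathsf c^l_r)\,dr$$
*in probability.*

*Proof.* Let $\Pi_N$ be the projection on the first $N$ vectors of an orthonormal basis. Apply the finite-dimensional Itô formula to $F(s_i,\Pi_N\Theta)$ on $[s_i,s_{i+1}]$, and sum over $i$. Almost surely the set of all $\Pi_N\Theta_r$ is relatively compact, so the derivatives of $F$ are bounded on it. Let $N\to\infty$ and then refine the partition. Dominated convergence applies pathwise to the Lebesgue integrals and to the quadratic variations of the errors. ∎

For $x\in V$ put $\mathcal L^{n,x}F=\nabla_kF\cdot b(r,x)+\frac12\nabla^2_kF:a_n(r,x)$, and consider
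$$F(t,\theta)=F(T,\theta)+\int_t^T\mathcal L^{n,P_n\omega(r)}F(r,\theta)\,dr\qquad\text{for all }(t,\theta).\tag{$\mathrm E_n$}$$
The backward Kolmogorov equation is $(\mathrm E_\infty)$. Its differential form holds for a.e. $t$. It also holds at every $t$ where $k$, $b(\cdot,\omega(\cdot))$ and $a(\cdot,\omega(\cdot))$ are continuous.

**Proposition 4.2** (Comparison formula). *Let $n\le\infty$, and let $F\in\mathcal G^{0,2}(\mathcal X)$ satisfy $(\mathrm E_n)$. For any lifted Itô process, with $x=P_n\Theta_T$,*
$$dF(r,\Theta_r)=\nabla_kF\cdot\Sigma_r\,dW_r+\Big[\nabla_kF\cdot\big(\beta_r-b(r,x_r)\big)+\tfrac12\nabla^2_kF:\big(\Sigma_r\Sigma_r^\top-a_n(r,x_r)\big)\Big]dr,$$
*where the derivatives are evaluated at $(r,\Theta_r)$.*

*Proof.* By (3.1), $P_n\Theta_{s_{i+1}}=x$ a.e. on $[0,s_{i+1}]$. Therefore
$$F(s_{i+1},\Theta_{s_{i+1}})-F(s_i,\Theta_{s_{i+1}})=-\int_{s_i}^{s_{i+1}}\mathcal L^{n,x_r}F(r,\Theta_{s_{i+1}})\,dr.$$
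The integrand is bounded by a random multiple of the integrable function $\rho(r)(1+|x_r|^2)$. So the sum over $i$ converges a.s. to $-\int_t^s\mathcal L^{n,x_r}F(r,\Theta_r)dr$. Add the sum in Lemma 4.1. ∎

## 5. Kolmogorov backward equation

**Theorem 5.1.** *Let $p\ge0$, let $\rho$ be an $\eta$-weight with $\eta\le\eta_0(T,L,d,p)$, and let $\Phi\in\mathcal G^2_p(\mathcal X)$. Put $U(t,\theta)=\mathbb E\,\Phi(\Theta^{\infty,t,\theta}_T)$.*

1. *(Existence) $U$ belongs to $\mathcal G^{0,2}_p(\mathcal X)$, solves $(\mathrm E_\infty)$, and satisfies $[U]_1+[U]_2\le C([\Phi]_1+[\Phi]_2)$.*
2. *(Uniqueness) If $F\in\mathcal G^{0,2}(\mathcal X)$ solves $(\mathrm E_\infty)$, $F(T,\cdot)=\Phi$ and $|F(t,\theta)|\lesssim\langle\theta\rangle^{p+1}$, then $F=U$.*
3. *(Conditional expectations) For every solution $\Theta$ started from $(t,\theta)$ and every $s\in[t,T]$,*
$$\mathbb E[\Phi(\Theta_T)\mid\mathcal F_s]=U(s,\Theta_s)=U(t,\theta)+\int_t^s\nabla_kU(r,\Theta_r)\cdot\Sigma_r\,dW_r.$$

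The proof is given in Section 5.4. We first study $U_n(t,\theta)=\mathbb E\,\Phi(\Theta_T^{n,t,\theta})$ for finite $n$.

### 5.1 The approximate value functions

**Lemma 5.2.** *$U_n$ belongs to $\mathcal G^{0,2}_p(\mathcal X)$ and solves $(\mathrm E_n)$.*

*Proof.* We use backward induction over the intervals. Suppose that $f=U_n(\tau_{i+1},\cdot)\in\mathcal G^2_p$. For $t\in[\tau_i,\tau_{i+1}]$ and $x\in V$ put
$$\Delta_t(x)=\int_t^{\tau_{i+1}}k(r)\big(b(r,x)dr+\sigma_n(r,x)dW_r\big),\qquad g_x(t,\theta)=\mathbb Ef(\theta+\Delta_t(x)).$$
Let $x_i(\theta)$ be the value of $P_n\theta$ on $I_i$. It is a bounded linear function of $\omega1_{[0,\tau_i]}$, so it vanishes on the range of $k(r)$ for $r\ge\tau_i$. Thus (3.3) is an explicit recursion, and independence of increments gives $U_n(t,\theta)=g_{x_i(\theta)}(t,\theta)$.

By (3.2), Lemma 2.4 and dominated convergence, $x\mapsto\Delta_t(x)$ is $C^2$ with values in $L^{\bar p}(\Omega;\mathcal X)$. Its derivatives are bounded, and it is jointly continuous in $(t,x)$ together with them. The chain rule gives the stated regularity, with constants that may depend on $n$.

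For fixed $x$, the process $\Delta_t(x)$ run backwards in $t$ is an Itô process with deterministic coefficients. Lemma 4.1 applied to $f$ yields
$$g_x(t,\theta)=f(\theta)+\int_t^{\tau_{i+1}}\mathcal L^{n,x}g_x(r,\theta)\,dr.$$
Since $x_i\circ k(r)=0$, the functions $U_n$ and $g_x$ have the same derivatives along $k(r)$ when $x=x_i(\theta)$. This gives $(\mathrm E_n)$. ∎

### 5.2 A second-order expansion from the first tangent process

Fix $n<\infty$, $(t,\theta)$ and $h\in\mathcal X$. Let $\Theta=\Theta^{n,t,\theta}$ and $x=P_n\Theta_T$. Define $\zeta$ by
$$\zeta_s=h+\int_t^{s\vee t}k(r)(\dot b_r\,dr+\dot\sigma_r\,dW_r),$$
where
$$\dot b_r=Db(r,x_r)z_r,\qquad\dot\sigma_r=D\sigma_n(r,x_r)z_r,\qquad z=P_n\zeta_T.$$
As in Lemma 3.2, $\zeta$ exists, is linear in $h$, and satisfies $\|\sup_s|\zeta_s|\|_{\bar p}\le2|h|$. For $|\varepsilon|\le1$ put $\Theta^\varepsilon=\Theta+\varepsilon\zeta$ and
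$$\begin{aligned}
B^\varepsilon_r&=\int_0^1(1-\tau)D^2b(r,x_r+\tau\varepsilon z_r)(z_r,z_r)\,d\tau,\\
A^\varepsilon_r&=\int_0^1(1-\tau)D^2a(r,x_r+\tau\varepsilon z_r)(z_r,z_r)\,d\tau-\dot\sigma_r\dot\sigma_r^\top,\\
\Psi^\varepsilon&=\int_0^1(1-\tau)D^2\Phi(\Theta_T^{\tau\varepsilon})(\zeta_T,\zeta_T)\,d\tau.
\end{aligned}$$
By Lemma 2.4, uniformly in $n$,
$$|A^\varepsilon_r|+|B^\varepsilon_r|\le C|z_r|^2,\qquad|z|_\rho\le|\zeta_T|.\tag{5.1}$$

**Lemma 5.3.** *We have*
$$U_n(t,\theta+\varepsilon h)=U_n(t,\theta)+\varepsilon\,\mathbb E\,D\Phi(\Theta_T)(\zeta_T)+\varepsilon^2R(\varepsilon),\tag{5.2}$$
*where*
$$R(\varepsilon)=\mathbb E\Psi^\varepsilon+\mathbb E\int_t^T\Big[\nabla_kU_n(r,\Theta^\varepsilon_r)\cdot B^\varepsilon_r+\tfrac12\nabla_k^2U_n(r,\Theta_r^\varepsilon):A_r^\varepsilon\Big]dr.$$
*Moreover, $D^2U_n(t,\theta)(h,h)=2R(0)$, and*
$$[U_n]_1+[U_n]_2\le C([\Phi]_1+[\Phi]_2).\tag{5.3}$$

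*Proof.* The lifted Itô process $\Theta^\varepsilon$ starts from $\theta+\varepsilon h$, and $P_n\Theta^\varepsilon_T=x+\varepsilon z$. Differentiating $\sigma_n\sigma_n^\top=a_n$ gives $\dot\sigma\sigma_n^\top+\sigma_n\dot\sigma^\top=Da(r,x)z$. By Taylor's formula, the coefficients of $\Theta^\varepsilon$ satisfy
$$\beta-b(r,x+\varepsilon z)=-\varepsilon^2B^\varepsilon,\qquad\Sigma\Sigma^\top-a_n(r,x+\varepsilon z)=-\varepsilon^2A^\varepsilon.$$
Apply Proposition 4.2 to $U_n$ and $\Theta^\varepsilon$. The moment bounds make the stochastic integral a martingale. Taking expectations and expanding $\Phi(\Theta^\varepsilon_T)$ gives (5.2).

By dominated convergence $R$ is continuous, so (5.2) identifies both derivatives of $U_n$. Hölder's inequality then gives $[U_n]_1\le C[\Phi]_1$. Since $\mathbb E[\sup\langle\Theta\rangle^p|\zeta_T|^2]\le C\langle\theta\rangle^p|h|^2$, the bounds (2.2) and (5.1) give
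$$[U_n]_2\le C\big([\Phi]_2+\eta[U_n]_1+\eta^2[U_n]_2\big).$$
The last term is finite by Lemma 5.2 and can be absorbed. ∎

### 5.3 Convergence of the second derivatives

The tangent processes need not converge as $n\to\infty$, because $\sigma_\infty$ is only Lipschitz. We use compactness in place of convergence.

Fix $h$ and an approach sequence for $(t,\theta)$. Give the objects of Section 5.2 an index $j$, and put $\Gamma_j=\sup_r\langle\Theta_r^j\rangle+\sup_r|\zeta^j_r|$. These variables are at least $\sqrt T$ and are bounded in $L^{\bar p}$. Let $(\mathbf e_i)$ be an orthonormal basis of $\mathcal X$, with projections $\Pi_N$, and let $\Pi_N^\perp=I-\Pi_N$.

**Lemma 5.4.**

1. *The numbers $\mathfrak a_N=\limsup_j\|\Pi_N^\perp\zeta_T^j\|_2$ tend to $0$.*
2. *If $f_j\ge0$ are uniformly bounded and tend to $0$ in measure on $\Omega\times[0,T]$, then*
$$\mathbb E\Big[\Gamma_j^p\int_0^Tf_j|z^j|^2\rho\,dr\Big]\to0.$$

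*Proof.* (1) Put $g_{M,j}=\sum_{i\le M}|P_{n_j}\mathbf e_i|^2$. As $j\to\infty$, it converges in $L^1(\rho\,dr)$ to a function $g_M$. We have
$$|z_r^j|^2\le2|\zeta_T^j|^2g_{M,j}(r)+2\big|(P_{n_j}\Pi_M^\perp\zeta_T^j)(r)\big|^2.\tag{5.4}$$
Projecting the equation for $\zeta^j$ gives
$$\|\Pi_N^\perp\zeta^j_T\|_2^2\le2|\Pi_N^\perp h|^2+C\int_0^T|\Pi_N^\perp k(r)|^2\,\mathbb E|z^j_r|^2dr.$$
By (5.4) and (2.2),
$$\mathfrak a_N^2\le2|\Pi_N^\perp h|^2+C|h|^2\int_0^T|\Pi_N^\perp k|^2g_M\,dr+C\eta^2\mathfrak a_M^2.$$
The sequence $\mathfrak a_N$ decreases to a finite limit $\mathfrak a$. Letting $N\to\infty$ and then $M\to\infty$ gives $\mathfrak a^2\le C\eta^2\mathfrak a^2$. Hence $\mathfrak a=0$.

(2) By (5.4), the expectation is at most
$$2\|\Gamma_j^{p+2}\|_2\int_0^T\|f_j(r)\|_2\,g_{M,j}\,\rho\,dr+2(\sup f_j)\,\|\Gamma_j^{p+1}\|_2\,\|\Pi_M^\perp\zeta_T^j\|_2.$$
Let $j\to\infty$ and then $M\to\infty$. ∎

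**Lemma 5.5.** *Along every approach sequence for $(t,\theta)$, the numbers $D^2U_{n_j}(t_j,\theta_j)(h,h)$ converge. The limit depends only on $(t,\theta,h)$.*

*Proof.* Let $\mathfrak d$ be the least constant such that
$$\limsup_j\big|D^2U_{n_j}(t_j,\theta_j)(h,h)-D^2U_{n'_j}(t'_j,\theta'_j)(h,h)\big|\le\mathfrak d\langle\theta\rangle^p|h|^2\tag{5.5}$$
for all $(t,\theta,h)$ and all pairs of approach sequences for $(t,\theta)$. It is finite by (5.3). By polarisation, the same bound holds for two directions $h,h'$, with $|h||h'|$ on the right. Since subsequences of approach sequences are approach sequences, it suffices to show that $\mathfrak d=0$.

**Step 1.** We claim that for every approach sequence and every $\varepsilon_j\to0$,
$$\limsup_j|R_j(\varepsilon_j)-R_j(0)|\le C\eta^2\mathfrak d\langle\theta\rangle^p|h|^2.\tag{5.6}$$
Let $\Theta=\Theta^{\infty,t,\theta}$, with trace $X$. Pass to a subsequence that realises the upper limit and along which, by Lemma 3.2,
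$$\sup_r\big(|\Theta^j_r-\Theta_r|+|\varepsilon_j\zeta^j_r|\big)\to0\quad\text{a.s.}$$
Also $x^j\to X$ and $\varepsilon_jz^j\to0$ in measure. We split $R_j(\varepsilon_j)-R_j(0)$ into three parts.

*The terminal term.* In $\Psi_j^{\varepsilon_j}-\Psi_j^0$, replace both directions $\zeta^j_T$ by $\Pi_M\zeta_T^j$. The expected error is $\lesssim\|\Gamma_j^{p+1}\|_2\|\Pi_M^\perp\zeta_T^j\|_2$. What remains involves only the finitely many continuous functions $D^2\Phi(\cdot)(\mathbf e_i,\mathbf e_l)$ with $i,l\le M$. It tends to $0$ in probability and is bounded in $L^2$. By Lemma 5.4(1), $\mathbb E|\Psi_j^{\varepsilon_j}-\Psi_j^0|\to0$.

*The increments of $A$, $B$ and $\nabla_kU_{n_j}$.* Their contribution to the integrand is at most $\Gamma_j^pf_j|z^j|^2\rho$, with $f_j$ as in Lemma 5.4(2). For $A$ and $B$ this follows from (5.3) and the continuity of $D^2a$ and $D^2b$. Here it matters that $\dot\sigma\dot\sigma^\top$ does not depend on $\varepsilon$. For $\nabla_kU_{n_j}$, the bound (5.3) allows $f_j\lesssim\min(1,|\varepsilon_j\zeta_r^j|)$. So this part tends to $0$.

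*The increment of $\nabla_k^2U_{n_j}$.* Almost surely and for every $r$, both $(n_j,r,\Theta_r^j+\varepsilon_j\zeta_r^j)$ and $(n_j,r,\Theta_r^j)$ are approach sequences for $(r,\Theta_r)$. By (5.5), (2.2) and (5.3),
$$\big|\nabla_k^2U_{n_j}(r,\Theta_r^j+\varepsilon_j\zeta^j_r)-\nabla_k^2U_{n_j}(r,\Theta_r^j)\big|\le\rho(r)\big(\eta^2\mathfrak d\langle\Theta_r\rangle^p+\Gamma_j^pf_j(r)\big),$$
where the $f_j$ are uniformly bounded and tend to $0$ a.e. Multiply by $|A_r^{j,0}|\le C|z^j_r|^2$ and integrate. The second term tends to $0$ by Lemma 5.4(2). The first is at most $C\eta^2\mathfrak d\langle\theta\rangle^p|h|^2$. This proves (5.6).

**Step 2.** Take two approach sequences for $(t,\theta)$, with remainders $R_j$ and $R'_j$. For fixed $\varepsilon\ne0$, (5.2) and Lemma 3.2 give
$$R_j(\varepsilon)+R_j(-\varepsilon)\to\varepsilon^{-2}\big[U(t,\theta+\varepsilon h)+U(t,\theta-\varepsilon h)-2U(t,\theta)\big],$$
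and likewise for $R'_j$. By a diagonal argument there are $\varepsilon_j\to0$ such that
$$R_j(\varepsilon_j)+R_j(-\varepsilon_j)-R'_j(\varepsilon_j)-R'_j(-\varepsilon_j)\to0.$$
Four applications of (5.6) yield
$$\limsup_j|2R_j(0)-2R'_j(0)|\le C\eta^2\mathfrak d\langle\theta\rangle^p|h|^2.$$
By Lemma 5.3, this means $\mathfrak d\le C\eta^2\mathfrak d$. Hence $\mathfrak d=0$. ∎

### 5.4 Proof of Theorem 5.1

(1) Along approach sequences, $U_n$ converges to $U$ by Lemma 3.2, and $D^2U_n(h,h')$ converges by Lemma 5.5. So does $DU_n(h)$, because (5.3) gives, locally uniformly in $\theta$ and uniformly in $(n,t)$,
$$DU_n(t,\theta)(h)=\varepsilon^{-1}\big[U_n(t,\theta+\varepsilon h)-U_n(t,\theta)\big]+O(\varepsilon).$$
Convergence along all approach sequences implies that the limits are continuous in $(t,\theta)$ and that the convergence is uniform on compact sets. The limits are therefore the Gateaux derivatives of $U$. They inherit (5.3), which also gives joint continuity in the directions.

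The functions $\rho^{-1}\nabla_kU_n(\cdot,\theta)$ and $\rho^{-1}\nabla^2_kU_n(\cdot,\theta)$ are uniformly bounded and converge a.e. The functions $b(\cdot,P_n\omega)$ and $a_n(\cdot,P_n\omega)$ converge in $L^1(\rho\,dr)$. Hence $(\mathrm E_n)$ passes to the limit.

(2) and (3). Let $F$ be as in (2), and let $\Theta$ be any solution. By Proposition 4.2, $dF(r,\Theta_r)=\nabla_kF\cdot\Sigma_r\,dW_r$. This local martingale has an integrable supremum by Lemma 3.2(2), so it is a martingale with terminal value $\Phi(\Theta_T)$. Taking $\Theta=\Theta^{\infty,t,\theta}$ gives $F=U$. Taking $F=U$ gives (3). ∎

We note for later use that, by its definition,
$$U(t,\omega,\xi)\ \text{does not depend on }\omega|_{[0,t]}\text{ when }\Phi\text{ depends only on }\xi.\tag{5.7}$$

## 6. The backward equation for the curve lift

Let $w$ be an admissible weight in the sense of [GP25, Definition 2.2], and let $\mathcal H_m=H^m_w(\mathbb R_+;\mathbb R^d)$. In particular, $1/w$ is integrable on $[0,T]$. We use two facts from [GP25, Lemmas 2.9 and 3.1]. Evaluation at $0$ is continuous on $\mathcal H_1$. The shift $S(t)y=y(t+\cdot)$ is a $C_0$-semigroup on $\mathcal H_m$, whose generator $\partial_x$ has domain $\mathcal H_{m+1}$.

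Let $K\in L^2_w(\mathbb R_+;\mathbb R^{d\times d})$ be a convolution kernel, put $K_\delta=S(\delta)K$, and assume
$$K_\delta\in\mathcal H_2\ \text{ for all }\delta>0,\qquad\int_0^T|K_\delta|^2_{\mathcal H_1}d\delta<\infty.\tag{6.1}$$
This is weaker than [GP25, Assumption 2.6] with any $q>2$. It holds for $K(t)=t^{H-1/2}$, $H\in(0,1/2)$, with $w(x)=x^\beta e^{-x}$ and $1-2H<\beta<1$. Since $|K(\delta)|\lesssim|K_\delta|_{\mathcal H_1}$, Assumption 2.1 holds.

Let $V=\mathbb R^d$, and let $b$ and $a=\sigma\sigma^\top$ be independent of time. For $y\in\mathcal H_1$, take a solution of (1.1) with $\omega=y(\cdot-t)$. The curve lift is
$$\lambda^{t,y}(s)=S(s-t)y+\int_t^sS(s-r)K\,dZ_r.$$
The Volterra–Grönwall inequality gives $\mathbb E|X_s|^2\lesssim1+|y|^2$. Hence $\lambda^{t,y}$ is mean-square continuous in $\mathcal H_1$, and $\lambda^{t,y}(s)(0)=X_s$ for a.e. $s$.

As in [GP25], put $\mathcal Dv(t,y)(h)=\lim_{\delta\to0}Dv(t,y)(S(\delta)h)$, and define $\mathcal D^2v$ likewise. Let $\mathscr K_1$ be the set of $y\in\mathcal H_1$ such that $S(\delta)y'\in\mathcal H_1$ for all $\delta>0$, with norm integrable in $\delta$ near $0$. Write
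$$\mathcal Av(t,y)=\mathcal Dv(t,y)(K)\cdot b(y(0))+\tfrac12\mathcal D^2v(t,y)(K,K):a(y(0)).$$

**Definition 6.1.** The class $\mathfrak C$ consists of those $v\in\mathcal G_0^{0,2}(\mathcal H_1)$ for which $Dv(t,y)(K_\delta)$ and $D^2v(t,y)(K_\delta,K_\delta)$ extend, for each $T'<T$, to bounded continuous functions of $(t,y,\delta)\in[0,T']\times\mathcal H_1\times[0,1]$.

Remark 8.4 explains why we do not use the class of [GP25].

**Theorem 6.2.** *Assume (6.1). Let $\varphi\in C^2(\mathcal H_1)$ have bounded first and second derivatives, and put $u(t,y)=\mathbb E\varphi(\lambda^{t,y}(T))$.*

1. *(Existence) $u\in\mathfrak C$, each $u(t,\cdot)$ is twice continuously Fréchet differentiable, and*
$$\partial_tu(t,y)+\mathcal Du(t,y)(\partial_xy)+\mathcal Au(t,y)=0\quad\text{for all }(t,y)\in[0,T)\times\mathscr K_1.\tag{6.2}$$
2. *(Uniqueness) If $v\in\mathfrak C$ satisfies (6.2) on $[0,T)\times\mathcal H_2$ and $v(T,\cdot)=\varphi$, then $v=u$.*
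3. *(Conditional expectations) For $y\in\mathcal H_1$ and $\lambda=\lambda^{t,y}$,*
$$\mathbb E[\varphi(\lambda(T))\mid\mathcal F_s]=u(s,\lambda(s))=u(t,y)+\int_t^s\mathcal Du(r,\lambda(r))(K)\cdot\sigma(X_r)\,dW_r.$$

*Proof.* Apply Theorem 5.1 with $E=\mathcal H_1$, $G(r)=K_{T-r}$, $\Phi(\omega,\xi)=\varphi(\xi)$ and $p=0$. Take $f=1+\eta^{-2}|G|^2$ in Lemma 2.3. The operators
$$J_ty=\big(y(\cdot-t)1_{(t,T]},\,S(T-t)y\big)$$
from $\mathcal H_1$ to $\mathcal X$ are uniformly bounded and strongly continuous in $t$. Since $u(t,y)=U(t,J_ty)$, we have $u\in\mathcal G^{0,2}_0(\mathcal H_1)$.

**Step 1: derivatives along $K$.** Put $\tilde\rho=\rho(T-\cdot)$, $\tilde f=f(T-\cdot)$ and $\kappa=\eta^{-2}|K|^2\lesssim\tilde f$. Then $\tilde\rho=\tilde f+\kappa*\tilde\rho$. Since $|K_s|\lesssim|K_{s'}|$ for $s'\le s$, we have $s\tilde f(s)\lesssim\int_0^T\tilde f$. So $g(s)=s\tilde\rho(s)$ satisfies
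$$g=s\tilde f+(s\kappa)*\tilde\rho+\kappa*g,$$
with the first two terms bounded. By the Volterra–Grönwall inequality, $g$ is bounded. That is,
$$\rho(r)\lesssim(T-r)^{-1}\quad\text{a.e.}\tag{6.3}$$

It follows that $(t,\delta)\mapsto J_tK_\delta$ is continuous on $[0,T']\times[0,1]$, with value $k(t)$ at $\delta=0$. Indeed, fix $T''\in(T',T)$. On $[0,T'']$ the weight is bounded and translations are continuous in $L^2$. On $[T'',T]$, and in the second component, the argument of $K$ stays away from $0$. Hence $u\in\mathfrak C$, with
$$\mathcal Du(t,y)(K)=\nabla_kU(t,J_ty),\qquad\mathcal D^2u(t,y)(K,K)=\nabla_k^2U(t,J_ty).$$
The solution $\Theta_s$ started from $(t,J_ty)$ differs from $J_s\lambda(s)$ only in the first component, and only on $[0,s]$. So (3) follows from (5.7) and Theorem 5.1(3).

**Step 2: Fréchet differentiability.** Let $\theta_j\to\theta$ and $h\in\mathcal X$, and let $g_j\rightharpoonup0$ weakly in $\{0\}\times E$. We claim that
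$$D^2U(t,\theta_j)(h,g_j)\to0.\tag{6.4}$$
Choose $n_j\to\infty$ such that replacing $U$ by $U_{n_j}$ changes this number by at most $1/j$. The tangent process in direction $g_j$ is constant and has $z=0$. Polarising the identity of Lemma 5.3 therefore gives
$$D^2U_{n_j}(t,\theta_j)(h,g_j)=\mathbb E\,D^2\Phi(\Theta^j_T)(\zeta_T^j,g_j).$$
By Lemma 5.4(1) we may replace $\zeta^j_T$ by $\Pi_M\zeta_T^j$. Norm continuity of $D^2\varphi$ gives $D^2\Phi(\Theta_T^j)(\mathbf e_i,g_j)\to0$ in probability, and (6.4) follows.

Now let $y_j\to y$ and $h_j\rightharpoonup h$ in $\mathcal H_1$. The first component of $J_t$ is compact by Arzelà–Ascoli. So $J_th_j=J_th+g_j+o(1)$, with $g_j$ as above. For $g\in\{0\}\times E$ we have $D^2U(t,\theta)(g,g)=\mathbb E\,D^2\Phi(\Theta_T)(g,g)$, which is continuous in $\theta$ uniformly for bounded $g$. Together with (6.4), this gives
$$\big(D^2u(t,y_j)-D^2u(t,y)\big)(h_j,h_j)\to0.$$
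By weak compactness of the unit ball, $D^2u(t,\cdot)$ is norm continuous.

**Step 3: the derivative along $\partial_xy$.** Let $\Theta$ be the solution started from $(t,J_ty)$, and let $h=(h^1,0)$ with $h^1$ bounded. The process $\Theta+\varepsilon h$ has the same coefficients and the same terminal value of $\Phi$ as $\Theta$. Its trace is $X+\varepsilon h^1$. Since $\|Da(x)\|\lesssim1+|x|$, Proposition 4.2 gives
$$|U(t,J_ty+\varepsilon h)-U(t,J_ty)|\lesssim|\varepsilon|\int_t^T\rho\,|h^1|\,\big(1+\mathbb E|X_r|+|\varepsilon h^1|\big)\,dr.$$
Let $t\le T'<T$ and $c=(T-T')/2$. Split the integral at $t+c$ and use (6.3). For $g\in\mathcal H_1$ we obtain
$$|Du(t,y)(g)|\lesssim(1+|y|)\Big(\int_0^c|g(x)|\,dx+|S(c)g|_{\mathcal H_1}\Big).$$
If $y\in\mathscr K_1$, then $y'$ is locally integrable, and $S(\delta)y'$ is Cauchy as $\delta\to0$ for the norm in brackets. So $(t,\tilde y,\delta)\mapsto Du(t,\tilde y)(S(\delta)y')$ extends continuously to $[0,T)\times\mathcal H_1\times[0,1]$. In particular, $\mathcal Du(t,y)(y')$ exists.

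**Step 4: the equation.** By (5.7), $u(t+\delta,S(\delta)y)=U(t+\delta,J_ty)$. Thus $(\mathrm E_\infty)$ gives
$$u(t+\delta,S(\delta)y)-u(t,y)=-\int_0^\delta\mathcal Au(t+\tau,S(\tau)y)\,d\tau.$$
For $y\in\mathscr K_1$ and $\tau>0$ we have $S(\tau)y\in\mathcal H_2$. Hence
$$u(t+\delta,S(\delta)y)-u(t+\delta,y)=\int_0^\delta Du(t+\delta,S(\tau)y)(S(\tau)y')\,d\tau.$$
Subtract, divide by $\delta$ and let $\delta\downarrow0$. Steps 1 and 3 give (6.2) for the right derivative. That derivative is continuous in $t$, so $u(\cdot,y)\in C^1([0,T))$.

**Step 5: uniqueness.** Let $y\in\mathcal H_2$, $t<T'<T$ and $\Lambda=S(\delta)\lambda^{t,y}$. By (6.1), $\Lambda$ is mean-square continuous in $\mathcal H_2$. By the stochastic Fubini theorem, $d\Lambda=\partial_x\Lambda\,dr+K_\delta\,dZ$ in $\mathcal H_1$.

By (6.2), $\partial_tv$ is continuous on $[0,T']\times\mathcal H_2$, with at most quadratic growth. Along partitions of $[t,T']$ we therefore have, in $L^1$,
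$$\sum_i\big[v(s_{i+1},\Lambda_{s_{i+1}})-v(s_i,\Lambda_{s_{i+1}})\big]\to\int_t^{T'}\partial_tv(r,\Lambda_r)\,dr.$$
Add the sum in Lemma 4.1. The transport terms cancel, and
$$\begin{aligned}\mathbb Ev(T',\Lambda_{T'})-v(t,S(\delta)y)=\mathbb E\int_t^{T'}\Big[&Dv(r,\Lambda_r)(K_\delta)\cdot b(X_r)\\&+\tfrac12D^2v(r,\Lambda_r)(K_\delta,K_\delta):a(X_r)-\mathcal Av(r,\Lambda_r)\Big]dr.\end{aligned}$$
As $\delta\to0$, the integrand tends to $0$ by Definition 6.1. It is dominated by a multiple of $1+|\lambda^{t,y}(r)|^2$. Thus $v(t,y)=\mathbb Ev(T',\lambda^{t,y}(T'))$. Let $T'\to T$, and use the density of $\mathcal H_2$ in $\mathcal H_1$. ∎

## 7. Hölder continuous test functions

We return to the general setting, with $E=\mathbb R^\ell$, and put $Q(t)=\int_t^T|G(r)|^2dr$.

**Theorem 7.1.** *Suppose that $a$ and $b$ are bounded and that, for some $c,N>0$ and all $r,x,t$,*
$$G(r)a(r,x)G(r)^\top\ge c|G(r)|^2I_\ell,\qquad Q(t)\ge c(T-t)^N.\tag{7.1}$$
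*Let $\phi:\mathbb R^\ell\to\mathbb R$ be globally $\gamma$-Hölder for some $\gamma\in(0,1]$. Then there is a weight $\rho$ for which $U(t,\theta)=\mathbb E\phi(Y_T)$ has the following properties.*

1. *It is continuous on $[0,T]\times\mathcal X$, has linear growth, and $U(T,\omega,\xi)=\phi(\xi)$.*
2. *For each $T'<T$, it is of class $\mathcal G_0^{0,2}$ on $[0,T']\times\mathcal X$ and solves $(\mathrm E_\infty)$ with terminal time $T'$.*

*It is the only function with these two properties.*

For $\phi(X_T)$ with a scalar convolution kernel, (7.1) holds if $a\ge c'I$ and $\int_0^\delta K^2\ge c'\delta^N$. When $\ell=1$, ellipticity is needed only in the direction $G(r)$.

*Proof.* Take $p=0$ and $\alpha=\min(\gamma/4,1/N)$. In this proof, $C$ may also depend on $c,N,\alpha,\ell,Q(0)$ and the bounds on $a,b$. It does not depend on $\eta$, which we take small accordingly.

**Step 1: reduction to an a priori estimate.** Let $\rho$ be the $\eta$-weight for $f=1+\eta^{-2}|G|^2(1+Q^{\alpha-1})$. Choose $T_0<T$ such that $\int_{T_0}^s|K(s,r)|^2dr\le\eta^2/2$ for all $s\ge T_0$. Integrating (2.1) and using (7.1), we get
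$$\int_r^T\rho\le2\int_r^Tf\le C\eta^{-2}Q(r)^\alpha\qquad(r\ge T_0).\tag{7.2}$$
Put $|h|_t^2=|h^1|_\rho^2+Q(t)^{\alpha-1}|h^2|^2$. Then $|h|\le C|h|_t$ and $|k(r)|_r^2\le\eta^2\rho(r)$.

Suppose that $\phi\in C^2$ has bounded derivatives and $2\alpha$-Hölder constant at most $1$. We shall prove that, for $t\in[T_0,T)$,
$$|DU(t,\theta)(h)|\le CQ(t)^{\alpha/2}|h|_t,\qquad|D^2U(t,\theta)(h,h)|\le C|h|_t^2.\tag{7.3}$$

Assume (7.3) for the moment. Apply Theorem 5.1 with terminal function $U(T_0,\cdot)$ and with the coefficients set to zero after $T_0$. It shows that $DU$ and $D^2U$ are bounded on $[0,T']\times\mathcal X$, uniformly over such $\phi$.

The mollifications $\phi_j$ of a $\gamma$-Hölder function have bounded derivatives. The errors $\phi_j-\phi$ tend to zero uniformly and in the $2\alpha$-Hölder seminorm. By linearity, the value functions converge uniformly, and their first two derivatives converge uniformly on $[0,T']\times\mathcal X$. This gives existence. Uniqueness follows from the martingale argument of Section 5.4 on $[t,T']$, on letting $T'\to T$.

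It suffices to prove (7.3) with $a$ replaced by $a_n$, uniformly in $n<\infty$. Indeed, the value functions converge pointwise by Proposition 4.2, and (7.3) can be stated in terms of finite differences. So we assume that $\sigma=a^{1/2}$ is $C^2$, with $\|D\sigma\|\le C$.

**Step 2: a steered tangent process.** Let $\Theta$ be the solution started from $(t,\theta)$, with trace $X$. Below, $\sigma$ and $a$ are evaluated at $(r,X_r)$. Given a progressive $z\in L^2(\Omega;L^2_\rho)$, put $\dot b=Db(r,X_r)z_r$ and $\dot\sigma=D\sigma(r,X_r)z_r$. For $s\in[t,T)$ define
$$m_s=\frac{h^2}{Q(t)}+\int_t^s\frac{G}{Q}(\dot b\,dr+\dot\sigma\,dW),\qquad\nu=|G|^2\sigma^\top G^\top(GaG^\top)^{-1}m,$$
with $\nu=0$ where $G=0$, and
$$\zeta_s=h+\int_t^sk\big((\dot b-\sigma\nu)\,dr+\dot\sigma\,dW\big).$$
Then $|\nu|^2\le c^{-1}|G|^2|m|^2$ and $G\sigma\nu=|G|^2m$. The product rule gives $\zeta^2_s=Q(s)m_s$.

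Put $\mathcal N=|h|_t^2+\eta^2\mathbb E|z|_\rho^2$. We have
$$\mathbb E|m_s|^2\le C\Big(\frac{|h^2|^2}{Q(t)^2}+\int_t^s\frac{|G|^2}{Q^2}\,\mathbb E|z|^2dr\Big).$$
Since $\int_r^T|G|^2Q^\alpha\le Q(r)^{1+\alpha}$ and $|G|^2Q^{\alpha-1}\le\eta^2\rho$, it follows that
$$\mathcal V:=\mathbb E\int_t^TQ^\alpha|\nu|^2dr\le C\mathcal N,\qquad Q(s)^{\alpha-1}\,\mathbb E|\zeta_s^2|^2\le C\mathcal N.\tag{7.4}$$
Let $M_s=\int_t^s\nu\cdot dW$. By (7.2) and by dominated convergence, respectively,
$$\int_t^T\rho\,\mathbb EM_r^2\,dr\le C\eta^{-2}\mathcal V,\qquad\lim_{s\to T}Q(s)^\alpha\,\mathbb EM_s^2=0.\tag{7.5}$$
By the choice of $T_0$, for every $s<T$ and a.e. $r>t$,
$$\mathbb E|\zeta^1_s(r)|^2\le\chi(r):=C\Big(|h^1(r)|^2+\int_t^r|K(r,r')|^2\,\mathbb E|z_{r'}|^2dr'+\eta^2\,\mathbb EM_r^2\Big).$$
By (2.1), (7.4) and (7.5), $\int_t^T\chi\rho\le C\mathcal N$.

As in (3.1), the curves $\zeta^1_s|_{[0,s]}$ define a trace $\hat z$ on $[0,T)$, and $\mathbb E|\hat z|^2_\rho\le C\mathcal N$. Taking $h=0$ shows that the affine map $z\mapsto\hat z$ is a contraction. From now on $z$ is its fixed point, so that
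$$\mathbb E|z|_\rho^2+\mathcal V\le C|h|_t^2.$$
Put $\zeta_s^+=(\zeta^1_s1_{(s,T]},\zeta_s^2)$. By (7.4) and the bound $\chi$,
$$\mathbb E|\zeta_s^+|_s^2\le C|h|^2_t,\qquad\lim_{s\to T}\mathbb E|\zeta_s^+|^2=0.\tag{7.6}$$

**Step 3: formulae for the derivatives.** Define $A^\varepsilon$ and $B^\varepsilon$ as in Section 5.2, with $x=X$. By Proposition 4.2 and the product rule, the drift of $(1+\varepsilon M_r)\,U(r,\Theta_r+\varepsilon\zeta_r)$ is
$$-\varepsilon^2\Big[\nabla_kU\cdot(M\sigma\nu-\dot\sigma\nu)+(1+\varepsilon M)\big(\nabla_kU\cdot B^\varepsilon+\tfrac12\nabla_k^2U:A^\varepsilon\big)\Big].$$
Stop at the earlier of $s<T$ and the first time at which $|M|\ge R$. Take expectations and compare the coefficients of $\varepsilon$ and $\varepsilon^2$ as $\varepsilon\to0$. Then let $R\to\infty$. These operations are justified because $DU$ and $D^2U$ are bounded, and the suprema of $|M|$ and $|\zeta|$ over $[t,s]$ are square integrable. Using (5.7), we obtain
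$$DU(t,\theta)(h)=\mathbb E\,DU(s,\Theta_s)(\zeta_s^+)+\mathbb E\int_t^s\nabla_kU\cdot\sigma\nu\,dr,\tag{7.7}$$
$$\begin{aligned}\tfrac12D^2U(t,\theta)(h,h)={}&\mathbb E\Big[\tfrac12D^2U(s,\Theta_s)(\zeta^+_s,\zeta^+_s)+M_s\,DU(s,\Theta_s)(\zeta^+_s)\Big]\\&+\mathbb E\int_t^s\Big[\nabla_kU\cdot(B^0+M\sigma\nu-\dot\sigma\nu)+\tfrac12\nabla_k^2U:A^0\Big]dr.\end{aligned}\tag{7.8}$$
In (7.7) we evaluated $\mathbb E[M_sU(s,\Theta_s)]$ by Theorem 5.1(3).

**Step 4: the estimates.** By Theorem 5.1(3) and the boundedness of $a$ and $b$,
$$\mathbb E\int_s^T|\sigma^\top\nabla_kU|^2dr\le\mathbb E|\phi(Y_T)-\phi(Y_s)|^2\le CQ(s)^{2\alpha}.$$
Summing over the intervals on which $Q$ halves gives
$$\mathbb E\int_t^TQ^{-\alpha}|\sigma^\top\nabla_kU|^2dr\le CQ(t)^\alpha.$$
Let $s\to T$ in (7.7), and use (7.6) and Cauchy–Schwarz. This proves the first bound in (7.3). In particular,
$$|\nabla_kU(r,\cdot)|\le C\eta\,Q(r)^{\alpha/2}\rho(r)^{1/2}.\tag{7.9}$$

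The first line of (7.8) tends to $0$ as $s\to T$. For its first term this follows from (7.6). Its second term is at most $CQ(s)^{\alpha/2}\|M_s\|_2|h|_t$, which vanishes by (7.5). By (7.9), the terms containing $\nabla_kU$ are at most
$$C\eta\Big(\mathbb E|z|_\rho^2+\mathcal V^{1/2}\Big(\int_t^T\rho\,\mathbb EM_r^2\,dr\Big)^{1/2}+\mathcal V^{1/2}\big(\mathbb E|z|_\rho^2\big)^{1/2}\Big)\le C|h|_t^2.$$
Let $\mathfrak m$ be the best constant in the second bound of (7.3). It is finite by Theorem 5.1, since $|h|\le C|h|_t$. The last term in (7.8) is at most $C\eta^2\mathfrak m|h|_t^2$. Hence $\mathfrak m\le C+C\eta^2\mathfrak m$, which proves (7.3). ∎

## 8. Optimality and comparisons

**Example 8.1** (Two derivatives of $b$ and $a$ are needed). Let $K(s,r)=\kappa(s-r)I$, with $0<\kappa\in L^2$. Split $x=(x_1,x_2)$ into two blocks, and take $b=(0,\tilde b(x_1))$ and $a=\operatorname{diag}(0,\tilde a(x_1))$. Start at time $0$ from the constant curve $(x_1,0)$. The second block of $X_T$ is Gaussian, with mean $\tilde b(x_1)\int_0^T\kappa$ and covariance $\tilde a(x_1)\int_0^T\kappa^2$. If the value functions of linear and trigonometric test functions are $C^2$ in $x_1$, then so are $\tilde b$ and $\tilde a$.

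**Example 8.2** (The thresholds $0$, $1/6$ and $1/4$). Let $d=2$, $K=\kappa I$ and $\kappa(t)=t^{H-1/2}$. Take $b=(0,f(x_1))$ and $\sigma=(0,g(x_1))^\top$, with $f,g\in C_b^\infty$. Starting at time $0$ from the curve $y$, the second component of $X_T$ is
$$\Xi(y)=y_2(T)+\int_0^T\kappa(T-r)\big(f(y_1(r))\,dr+g(y_1(r))\,dW_r\big).$$
Put $u=\mathbb E\,\Xi$ and $h_\delta=K_\delta e_1$. Then
$$D^nu(0)(h_\delta,\dots,h_\delta)=f^{(n)}(0)\int_0^T\kappa(T-r)\kappa(r+\delta)^n\,dr.$$
Assume that the relevant derivatives of $f$ and $g$ at $0$ are nonzero.

- For $g=0$ the equation still makes sense when $-1/2<H\le0$, but the second singular derivative diverges. So square integrability of $K$ is needed even without noise.
- For $H\le1/6$ the third singular derivative diverges. So Theorem 5.1 has no third-order analogue for general $L^2$ kernels.
- $D^2\Xi(0)(h_\delta,h_\delta)$ is Gaussian with variance $g''(0)^2\int_0^T\kappa(T-r)^2\kappa(r+\delta)^4dr$, which diverges for $0<H\le1/4$. So the threshold of [GP25, Remark 5.9] is a real obstruction for the flow, although not for its expectation.

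**Example 8.3** (Invariant domains). Take $K\equiv I_2$, $b=0$ and $a(x)=x_2I_2$. This matrix is smooth, and nonnegative on the invariant half-plane $\{x_2\ge0\}$. Itô's formula gives
$$\mathbb E_x\,e^{inX^1_T}=\exp\big(inx_1-x_2n\tanh(nT/2)\big).$$
The function $\phi(x_1)=\sum_{n\ge2}\sin(nx_1)/(n^3\log n)$ is in $C_b^2$. Indeed, a sine series with decreasing coefficients $c_n=o(1/n)$ converges uniformly [Zyg59, Chapter V, Theorem 1.3]. But $u(x)=\mathbb E_x\phi(X_T^1)$ satisfies
$$-\partial_2\partial_1u(0,x_2)=\sum_{n\ge2}\frac{\tanh(nT/2)}{n\log n}\,e^{-x_2n\tanh(nT/2)}\longrightarrow\infty\qquad(x_2\downarrow0).$$
So the bound of Theorem 5.1 fails when $a\ge0$ holds only on an invariant domain.

**Remark 8.4** (The class of [GP25]). Definition 4.15 of [GP25] requires $|DF(t,y)(h)|\lesssim|S(T-t)h|_{\mathcal H_1}$. The value function does not satisfy this in general. In Example 8.2, take $f=\sin$, $g=0$ and $\varphi(y)=\sin y_2(0)$. Then
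$$Du(0,0)(h)=h_2(T)+\int_0^T\kappa(T-r)h_1(r)\,dr,$$
which is nonzero for suitable $h$ with $S(T)h=0$. A valid bound has $|J_th|$ on the right, as in Section 6.

## Appendix A

**A.1 Proof of Lemma 2.3.** Put $\mathcal Kg(r)=\eta^{-2}\int_r^T|K(s,r)|^2g(s)\,ds$. On $L^1(e^{\vartheta r}dr)$, this positive operator has norm at most
$$\eta^{-2}\sup_s\int_0^s|K(s,r)|^2e^{-\vartheta(s-r)}dr.$$
By Assumption 2.1, this is less than $1$ for large $\vartheta$. Take $\rho=\sum_{n\ge0}\mathcal K^nf$. ∎

**A.2 Proof of Lemma 2.4.** Let $n<\infty$. The square root is smooth on positive definite matrices, so $\sigma_n$ is $C^2$. Denote derivatives along a unit vector of $V$ by primes.

A nonnegative function on $\mathbb R$ with $|g''|\le M$ satisfies $|g'|^2\le2Mg$. Work in an eigenbasis of $a_n$ at the given point, with eigenvalues $\mu_i$. Apply this inequality to $g=v^\top a_nv$, with $v=e_i$ and $v=e_i\pm e_l$. It gives $|a'_{il}|\le\sqrt{L(\mu_i+\mu_l)}$. Since $a'_{il}=(\sqrt{\mu_i}+\sqrt{\mu_l})(\sigma'_n)_{il}$, we obtain $|\sigma_n'|\le d\sqrt L$.

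The identity $\sigma_n''\sigma_n+\sigma_n\sigma_n''=a''-2(\sigma_n')^2$ and the bound $\mu_i\ge1/n$ show that $\sigma_n''$ is bounded. Finally, $0\le\sigma_n-\sigma_\infty\le n^{-1/2}I$, which gives the remaining assertions. ∎

## References

[BD18] C.-E. Bréhier, A. Debussche. Kolmogorov equations and weak order analysis for SPDEs with nonlinear diffusion coefficient. *J. Math. Pures Appl.* 119 (2018).

[BF23] A. Bondi, F. Flandoli. On the Kolmogorov equation associated with Volterra equations and fractional Brownian motion. arXiv:2309.13597.

[BJP23] O. Bonesini, A. Jacquier, A. Pannier. Rough volatility, path-dependent PDEs and weak rates of convergence. arXiv:2304.03042.

[Cho75] M.-D. Choi. Positive semidefinite biquadratic forms. *Linear Algebra Appl.* 12 (1975).

[EL94] K. D. Elworthy, X.-M. Li. Formulae for the derivatives of heat semigroups. *J. Funct. Anal.* 125 (1994).

[Fre68] M. I. Freidlin. On the factorization of non-negative definite matrices. *Theory Probab. Appl.* 13 (1968).

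[GP25] I. Gasteratos, A. Pannier. Kolmogorov equations for stochastic Volterra processes with singular kernels. arXiv:2509.21608.

[Hub24] F. Huber. Markovian lifts of stochastic Volterra equations in Sobolev spaces: solution theory, an Itô formula and invariant measures. arXiv:2406.10352, revised version.

[Kry04] N. V. Krylov. Quasiderivatives and interior smoothness of harmonic functions associated with degenerate diffusion processes. *Electron. J. Probab.* 9 (2004).

[Ole66] O. A. Oleinik. Alcuni risultati sulle equazioni lineari e quasi lineari ellittico-paraboliche a derivate parziali del secondo ordine. *Atti Accad. Naz. Lincei Rend.* 40 (1966).

[Pan26] A. Pannier. Functional integration by parts formulae for stochastic Volterra processes. arXiv:2605.30068.

[Pen90] S. Peng. A general stochastic maximum principle for optimal control problems. *SIAM J. Control Optim.* 28 (1990).

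[PS68] R. S. Phillips, L. Sarason. Elliptic-parabolic equations of the second order. *J. Math. Mech.* 17 (1968).

[SV79] D. W. Stroock, S. R. S. Varadhan. *Multidimensional Diffusion Processes.* Springer, 1979.

[VZ19] F. Viens, J. Zhang. A martingale approach for fractional Brownian motions and related path dependent PDEs. *Ann. Appl. Probab.* 29 (2019).

[WYZ22] H. Wang, J. Yong, J. Zhang. Path dependent Feynman–Kac formula for forward backward stochastic Volterra integral equations. *Ann. Inst. H. Poincaré Probab. Statist.* 58 (2022).

[Zha10] X. Zhang. Stochastic Volterra equations in Banach spaces and stochastic partial differential equation. *J. Funct. Anal.* 258 (2010).

[Zyg59] A. Zygmund. *Trigonometric Series*, Vol. I. Cambridge University Press, 1959.
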